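\documentclass[11pt]{article}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}[1]{(\ref{#1})}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\om}{\omega}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
\bigskip
{\large\bf Orthogonality of $q$-Ultraspherical Polynomials\\[2pt]
at a Root of Unity from a Shift Relation}
\end{center}

\begin{abstract}
A short proof is given of the Spiridonov--Zhedanov orthogonality relations for
the $q$-ultraspherical polynomials at $q=\exp(2\pi i/N)$. Three substitutions
in one first-order shift relation yield the grid, the weight function and the
normalization constants, for the integer, half-integer and complementary series
at once. Only the three-term recurrence relation and elementary trigonometry
are used.
\end{abstract}

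{1. \it Introduction.}
When $q$ is a root of unity, the $q$-ultraspherical polynomials \cite{AI} give
rise to finite orthogonal systems on trigonometric grids. In this Letter we
show that their orthogonality measures can be read off from the recurrence
relation.

Let $q=e^{2i\om}$, where $\om=\pi/N$ and $N\ge2$ is an integer, and write
$$
[t]=\sin\om t,\qquad x(t)=2\cos\om t.
$$
The monic polynomials in question are generated from $P_{-1}=0$, $P_0=1$ by
\be
P_{n+1}(x)=xP_n(x)-u_nP_{n-1}(x),\qquad
u_n=\frac{[n][n+2\bt-1]}{[n+\bt][n+\bt-1]}.
\label{rec}
\ee
Spiridonov and Zhedanov \cite{SZ1} listed the real $\bt$ for which
$u_1,\dots,u_{M-1}$ are positive and $u_M=0$, and divided them into integer,
half-integer and complementary series. Their main result is the explicit form
of the orthogonality relation
\be
\sum_{s=0}^{M-1}w_sP_n(x_s)P_m(x_s)=h_n\delta_{nm},\qquad 0\le n,m<M.
\label{orth}
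\ee
They obtained $x_s$ and $w_s$ from representations of the algebra $so_q(3)$.
For the first two series they then found $h_n$ by two chains of Darboux
transformations. The normalization of the third series was left open.

Other approaches are known. The same authors \cite[Section 5]{SZ2} treated the
complementary series, with its normalization, as a case of the continuous
$q$-Jacobi polynomials. That proof uses two ${}_4\varphi_3$ representations, a
limit in $q$, and the $q$-Saalsch\"utz sum. The first two series are special
cases of the $q$-Racah polynomials \cite{AW} and of the truncated Macdonald
polynomials \cite{DV,DE}. Along this route one shows that the polynomials are
eigenfunctions of a second-order difference operator, checks that the operator
is symmetric for the given weight, and computes the total mass by a basic
hypergeometric summation. The last step may be replaced by a recursion in the
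parameters, as Kalnins and Miller did for the Askey--Wilson weight \cite{KM}.
More recently, Castillo \cite{C} has placed the root of unity families in a
general theory of classical functionals, and the spectrum of a class of Jacobi
matrices containing the first two series has been found by induction in
\cite[Appendix C]{PT}.

The proof below needs no algebra representations, hypergeometric series,
summation formulas or second-order operators. The parameter $\bt$ stays fixed,
the weight need not be known in advance, and the three series are handled by
one calculation. We prove a shift relation by a short induction (Section 3) and
make three substitutions in it (Section 4). The result is
\re{grid}--\re{norm}, and Section 5 rewrites it in the form given in
\cite{SZ1}.

Two ingredients come from earlier work. The plan of computing $P_M'$ and
$P_{M-1}$ at the zeros of $P_M$ is classical \cite{Chi}, and it is the plan of
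\cite{SZ2}. The shift relation is a one-sided form of the raising and lowering
formulas of Koornwinder \cite[Section 2]{K}, which are rank one cases of those
of Kirillov and Noumi: it follows from them and the accompanying difference
equation on eliminating the backward shift. Our contribution is to derive this
relation directly from \re{rec} and to observe that it determines all the data
in \re{orth}.

\medskip

{2. \it Admissible Values of the Parameters.}
The integer and half-integer series are given by $2\bt=j$, $j=1,\dots,N-1$,
and we admit the trivial value $j=N$ too. The complementary series is given by
$-1/2<\bt<3/2$, $\bt\ne0,1$, and for it we put $j=1$. In all cases we can then
write
\be
\bt=j/2+\al,\qquad M=N+1-j,\qquad |\al|<1,\qquad (j-1)\al=0.
\label{par}
\ee
The last equation, which says that $j=1$ or $\al=0$, is what allows the series
to be treated together.

For $\bt=1$ we follow \cite{SZ1} in setting $u_0=u_M=0$ and $u_n=1$ for
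$0<n<M$. For the other values, $[n+\bt]\ne0$ when $-1\le n\le M$, and \re{rec}
itself gives $u_0=u_M=0$. If $0<n<M$, the four sines in $u_n$ are positive,
except when $n=1$, $\bt<0$ or $n=N-1$, $\bt>1$, where exactly two of them are
negative. Thus $u_n>0$ and $[n+\bt]\ne0$ for $0<n<M$.

The converse is not used below, but it takes only a few lines. Let
$\bt\not\equiv-1/2,0,1\pmod N$ be real, and suppose that $u_1,\dots,u_{M-1}$
are finite and positive and $u_M=0$, with $M\ge2$. Since
$u_1=[1]x(\bt)/[\bt+1]>0$, we may take $-1<\bt<N/2$ modulo $N$. If $2\bt$ is an
integer, we are in one of the first two series. Otherwise $M=N$. If then
$\bt>3/2$, the integer $n$ with $N+1<n+2\bt<N+2$ satisfies $1<n\le N-2$, so
that $n+\bt<N$ and $u_n<0$. If $\bt<-1/2$, then either $N>2$ and $u_2<0$, or
$N=2$ and $\bt+N\in(1,3/2)$. Only the complementary series remains.

\medskip

{3. \it The Shift Relation.}
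We use the formulas $[-t]=-[t]$, $[t+N]=-[t]$ and
\be
x(t)[c]=[c+t]+[c-t].
\label{add}
\ee
Converting products of sines into cosines gives
$[n+\bt][n+\bt-1]-[n][n+2\bt-1]=[\bt][\bt-1]$. Consequently
\be
[n+\bt+1](1-u_{n+1})=[n+\bt-1](1-u_n),\qquad 0\le n<M,
\label{u}
\ee
since both sides equal $[\bt][\bt-1]/[n+\bt]$. (For $\bt=1$ both sides vanish,
also at $n=0$ and $n=M-1$.)

Consider the even functions $p_n(t)=P_n(x(t))$. We claim that for
$0\le n\le M$ and all $t$
\begin{align}
[t+\bt]\,p_n(t+1)&=[t+n+\bt]\,p_n(t)-[n+\bt]\,u_n\,p_{n-1}(t) \label{A}\\
&=[t-n-\bt]\,p_n(t)+[n+\bt]\,p_{n+1}(t). \label{B}
\end{align}
The two right-hand sides are equal by \re{rec} and \re{add}, and \re{A} is
trivial for $n=0$. Assume the claim up to some $n<M$, and put $a=n+\bt$. Write
the recurrence relation at the point $x(t+1)$ and multiply it by $[t+\bt]$.
Apply \re{B} for the indices $n$ and $n-1$ (the second is not needed if $n=0$,
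as $u_0=0$), and replace $u_np_{n-1}(t)$ by $x(t)p_n(t)-p_{n+1}(t)$. This gives
\begin{align*}
[t+\bt]\,p_{n+1}(t+1)={}&x(t+1)\bigl([t-a]\,p_n(t)+[a]\,p_{n+1}(t)\bigr)\\
&-[t-a+1]\bigl(x(t)p_n(t)-p_{n+1}(t)\bigr)-[a-1]\,u_n\,p_n(t).
\end{align*}
By \re{add}, the coefficient of $p_{n+1}(t)$ is $[t+a+1]$ and that of $p_n(t)$
is $[a-1](1-u_n)-[a+1]$. By \re{u} the latter equals $-[a+1]u_{n+1}$. This is
\re{A} for the index $n+1$, and the claim is proved.

\medskip

{4. \it Zeros, Weight Function and Orthogonality.}
Recall first a general fact about three-term recurrences with
$u_1,\dots,u_{M-1}>0$ \cite{Chi}. If $P_M$ has distinct real zeros
$x_0,\dots,x_{M-1}$, then
\be
\sum_{s=0}^{M-1}\frac{P_n(x_s)P_m(x_s)}{P_{M-1}(x_s)P_M'(x_s)}
=\frac{\delta_{nm}}{c_n},\qquad c_n=u_{n+1}\cdots u_{M-1},
\label{chr}
\ee
for $0\le n,m<M$; empty products are equal to 1 throughout. Indeed, by \re{rec}
the Christoffel--Darboux sum telescopes:
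$$
(x-y)\sum_{n=0}^{M-1}c_nP_n(x)P_n(y)=P_M(x)P_{M-1}(y)-P_{M-1}(x)P_M(y).
$$
So for the square matrices $V=(P_n(x_s))_{n,s}$ and $C=\mathrm{diag}(c_n)$, the
matrix $D=V^TCV$ is diagonal, with entries
$P_{M-1}(x_s)P_M'(x_s)=\sum_nc_nP_n(x_s)^2>0$. Hence $VD^{-1}V^T=C^{-1}$, which
is \re{chr}. We now evaluate the denominators in \re{chr} by three
substitutions.

{\it First, put $n=M$ in \re{A}.} Since $u_M=0$ and $M=N+1-j$, we get
$[t+\bt]\,p_M(t+1)=-[t+\bt+1-j]\,p_M(t)$. In other words,
$$
F(t)=p_M(t)\prod_{l=1}^{j-1}[t+\bt-l]
\qquad\mbox{satisfies}\qquad F(t+1)=-F(t).
$$
Now $F$ is a linear combination of the exponentials $e^{ik\om t}$ with integer
$|k|\le N$, and only those with $k=\pm N$ change sign under $t\to t+1$. The
coefficient of $e^{iN\om t}=e^{i\pi t}$ is $(2i)^{1-j}$, because the numbers
$\bt-l$ add up to $(j-1)\al=0$. As $F$ is real, it follows that
$$
F(t)=-2^{2-j}\sin\pi(t-j/2).
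$$
At the points $t=s+j/2\in(0,N)$, $s=0,\dots,M-1$, the function $F$ vanishes,
while the product in its definition equals $[s+1]\cdots[s+j-1]>0$. So the $M$
distinct numbers $x_s=x(s+j/2)$ are the zeros of $P_M$. Differentiating $F$ at
these points, with $x'(t)=-2\om[t]$, we find
\be
P_M'(x_s)\,[s+j/2]\prod_{l=1}^{j-1}[s+l]=(-1)^s\,2^{1-j}N.
\label{one}
\ee

{\it Second, put $n=M-1$ and $t=s-1+j/2$ in \re{B},} where $0<s<M$. The term
containing $p_M$ vanishes, leaving
$$
[s+j-1+\al]\,P_{M-1}(x_s)=-[s+j-1-\al]\,P_{M-1}(x_{s-1}).
$$
Both sines are positive, and their ratio is $[s+\al]/[s-\al]$ because $j=1$ or
$\al=0$. Therefore
\be
P_{M-1}(x_s)\prod_{l=1}^{s}\frac{[l+\al]}{[l-\al]}=(-1)^sP_{M-1}(x_0).
\label{two}
\ee

{\it Third, put $t=-j/2$ in \re{A}.} The left-hand side is
$[\al]\,p_n(1-j/2)$, which equals $[\al]\,P_n(x_0)$, again because $j=1$ or
$\al=0$. Thus
$$
\bigl([n+\al]-[\al]\bigr)P_n(x_0)=[n+\bt]\,u_n\,P_{n-1}(x_0).
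$$
For $0<n<M$ the right-hand side is nonzero, by induction on $n$, and hence so
are both factors on the left. We obtain
\be
P_{M-1}(x_0)=u_1\cdots u_{M-1}\prod_{n=1}^{M-1}\frac{[n+\bt]}{[n+\al]-[\al]}.
\label{three}
\ee

Multiplying \re{one} by \re{two}, and inserting the product and \re{three} in
\re{chr}, we arrive at the theorem. {\it For the integer, half-integer and
complementary series, parametrized as in \re{par}, the orthogonality relation
\re{orth} holds with}
\begin{align}
x_s&=2\cos\om(s+j/2), \label{grid}\\
w_s&=[s+j/2]\,\prod_{l=1}^{j-1}[s+l]\,\prod_{l=1}^{s}\frac{[l+\al]}{[l-\al]}>0,
\label{weight}\\
h_n&=h_0\,u_1\cdots u_n,\qquad
h_0=\frac{N}{2^{j-1}}\prod_{l=1}^{M-1}\frac{[l+\bt]}{[l+\al]-[\al]}.
\label{norm}
\end{align}

For $\al=0$ the second product in \re{weight} drops out, and we have the weight
of \cite{SZ1} for the integer and half-integer series. For $j=1$ the first
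product drops out, and we have their weight for the complementary series, with
the free constant chosen as $w_0=[1/2]$.

\medskip

{5. \it Normalization Constants and Trigonometric Identities.}
It remains to compare \re{norm} with the constants $h_n(j)$ of \cite{SZ1}. Let
$\al=0$, and put $[m]!=[1][2]\cdots[m]$ and $g_m=[1/2][3/2]\cdots[m-1/2]$. The
symmetry $[N-t]=[t]$ gives $[N-j]!=[N-1]!/[j-1]!$ and
$$
\prod_{l=1}^{N-2k}[l+k]=\frac{[N-1]!}{[k]!\,[k-1]!},\qquad
\prod_{l=1}^{N-2k-1}[l+k+1/2]=\frac{g_N}{g_k\,g_{k+1}}.
$$
Moreover $[N-1]!=Ng_N$, as one sees by taking $t\to0$ and $t=1/2$ in the
multiple angle formula $\prod_{l=0}^{N-1}[t+l]=2^{1-N}\sin\pi t$. Substitution
in \re{norm} gives the case $n=0$ of
\be
h_n(2k)=\frac{2N\,[n]!\,[n+2k-1]!}{4^k\,[n+k]!\,[n+k-1]!},\qquad
h_n(2k+1)=\frac{[n]!\,[n+2k]!}{4^k\,g_{n+k}\,g_{n+k+1}}.
\label{hn}
\ee
The general case follows because both right-hand sides are multiplied by $u_n$
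on passing from $n-1$ to $n$. These are the constants of \cite{SZ1}, including
the values $h_0(2)=N/2$ and $h_0(1)=1/[1/2]$ from which their Darboux chains
start.

Taking $n=m=0$ in \re{orth}, we recover their finite analogs of Ramanujan's
$q$-beta integrals. For $1\le k\le N/2$,
\begin{align}
\sum_{s=0}^{N-2k}[s+k]\prod_{l=1}^{2k-1}[s+l]
&=\frac{2N\,[2k-1]!}{4^k\,[k]!\,[k-1]!},\\
\sum_{s=0}^{N-2k-1}[s+k+1/2]\prod_{l=1}^{2k}[s+l]
&=\frac{[2k]!}{4^k\,g_k\,g_{k+1}},
\end{align}
where the second identity reads $0=0$ if $2k=N$. The complementary series gives
in the same way
\be
\sum_{s=0}^{N-1}[s+1/2]\prod_{l=1}^{s}\frac{[l+\al]}{[l-\al]}
=N\prod_{l=1}^{N-1}\frac{[l+\al+1/2]}{[l+\al]-[\al]},\qquad
|\al|<1,\quad \al\ne\pm1/2.
\ee
This is the identity asked for at the end of \cite{SZ1}. The sum was evaluated,
as a different product, in \cite[Theorem 3]{SZ2}. Here all three identities are
instances of the single formula \re{norm}.

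\end{document}
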